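\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}

\title{Nearly spanning forests in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kelmans, Mubayi and Sudakov asked how large $d$ must be, in terms of $t$ and $\varepsilon$, for every $d$-regular graph on $n$ vertices to contain vertex-disjoint copies of a given $t$-vertex tree covering $(1-\varepsilon)n$ vertices. They showed that order $t^3\varepsilon^{-2}\log(t/\varepsilon)$ is enough and that order $t/\varepsilon$ is necessary. We prove that the answer is $\Theta(t/\varepsilon)$ for every tree with $t\ge2$. More generally, for an absolute constant $C$, every $d$-regular graph on $n$ vertices contains every forest with at most $(1-Ct/d)n$ vertices whose components have order at most $t$.
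\end{abstract}

\maketitle

\section{Introduction}

Kelmans, Mubayi and Sudakov~\cite{KMS2001} proved in 2001 that, for every tree $T$ on $t$ vertices and every $\varepsilon>0$, a regular graph of sufficiently large degree $d$ contains vertex-disjoint copies of $T$ covering all but a proportion $\varepsilon$ of its vertices. Their proof needs $d$ of order $t^3\varepsilon^{-2}\log(t/\varepsilon)$. They observed that disjoint cliques force $d=\Omega(t/\varepsilon)$, and asked for the correct dependence of $d$ on $t$ and $\varepsilon$.

The answer was known for paths. A single edge is handled by Vizing's theorem~\cite{Vizing1964}. Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS2024} covered all but $o(n)$ vertices of a $d$-regular graph on $n$ vertices by at most $n/(d+1)$ disjoint paths, as $d\to\infty$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM2025} used rotations of endpoints to partition all the vertices into at most $2n/(d+1)$ paths. Cutting these into $t$-vertex paths wastes at most $2(t-1)n/(d+1)$ vertices. When $d$ is linear in $n$ and $T$ is a fixed tree with colour classes of different sizes, a theorem of K\"uhn and Osthus~\cite{KO2005} leaves only a bounded number of vertices uncovered.

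We answer the question for all trees, up to an absolute constant factor. A \emph{$T$-tiling} is a collection of vertex-disjoint copies of $T$. Let $\delta_T(d)$ be the least number $\delta$ such that every $d$-regular graph has a $T$-tiling missing at most a proportion $\delta$ of its vertices.

\begin{itemize}
\item Theorem~\ref{thm:main} shows that every $d$-regular graph on $n$ vertices contains every forest with at most $(1-Ct/d)n$ vertices whose components have order at most $t$. Here $C$ is an absolute constant. The components may be different, and their degrees are not restricted.
\item Theorem~\ref{thm:sharp} gives $t/(9d)\le\delta_T(d)\le Ct/d$ for every tree $T$ on $t$ vertices with $3\le t\le d$. Thus the degree sought by Kelmans, Mubayi and Sudakov is $\Theta(t/\varepsilon)$.
\end{itemize}

In particular, trees of order $t$ almost tile every $d$-regular graph exactly when $t=o(d)$. At the other extreme, a fixed tree leaves only $O(n/d)$ vertices uncovered.

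Our starting point is Sivashankar's solution~\cite{Sivashankar2026} of the Alon--Mubayi problem on nearly spanning regular subgraphs. That proof takes an extremal subgraph and improves it by exchanging along many alternating paths at once. The paths come from a random walk, which is controlled by adding up its expected visits over all starting vertices, as in earlier work of Goel, Kapralov and Khanna~\cite{GKK2013}. A second argument in~\cite{Sivashankar2026} records omitted vertices as weighted loops. We use both ideas.

An exchange along an alternating path preserves degrees, but it need not preserve copies of a tree. We therefore apply the exchanges to a fractional matching on the vertices that are still available. This matching certifies that there is room for another tree. Trees may be used fractionally, and alternating walks repair the matching when their weights change. The repair is cheap provided the change satisfies $O(n/d)$ linear conditions. It follows that an extremal configuration has few fractional trees.

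Counting linear conditions in order to round a fractional solution goes back at least to Beck and Fiala~\cite{BF1981}. Combining this count with the second derivative of a potential is a method from discrepancy theory; see Bansal, Laddha and Vempala~\cite{BLV2022} and Pesenti and Vladu~\cite{PV2023}. Random walks guided by a fractional matching were used in dense graphs by Cuckler and Kahn~\cite{CK2009} for Hamilton cycles and by Joos and Schrodt~\cite{JS2024} for trees. We need a version that never repeats a vertex and still has exactly the stationary marginals.

Throughout, graphs are finite and have no multiple edges. Loops occur only as a way of describing unused weight. Logarithms are natural, $0\log0=0$, and $x_+=\max\{x,0\}$. Every constant hidden by $O(\cdot)$ is absolute.

\section{A general theorem for forests}\label{sec:general}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t$ and $d$ be positive integers, and let $G$ be a graph on $n$ vertices with maximum degree at most $d$ and average degree at least $d-t$. Then $G$ contains every forest $F$ with at most $(1-Ct/d)n$ vertices whose components have order at most $t$.
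\end{theorem}

Placing the components greedily can fail early. For example, stars placed in $K_{d,d}$ may exhaust one side while most of the other side is uncovered. A fractional matching with small edge weights, almost perfect on the uncovered vertices, rules out this kind of imbalance. We optimize the trees and the matching together.

Let $K_0\ge640$ be a sufficiently large absolute constant and put $C=2K_0$. The constants in our $O(\cdot)$ estimates will not depend on $K_0$. If $d\le Ct$, there is nothing to prove, so assume $d>Ct$. Write $V=V(G)$ and set
\[
B=\frac{tn}{d},
\qquad
R(K)=B\bigl(K+K^{6/7}\bigr).
\]
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item A collection $\cT$ of vertex-disjoint trees in $G$, which are copies of distinct components of $F$.
\item An \emph{availability} $a_u\in[0,1]$ for each $u\in V$. It is constant on each tree of $\cT$ and equals $1$ outside these trees.
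\item A weight $w_{uv}\ge0$ for each edge $uv$ of $G$, such that every \emph{loop weight}
\[
\ell_u=a_u-\sum_v w_{uv}
\]
is nonnegative. We put $w_{uv}=0$ when $uv$ is not an edge.
\item A real number $K\in[K_0,d/t]$ such that the total availability $A=\sum_u a_u$ satisfies $A\le R(K)$.
\end{enumerate}
A tree of availability $0$ is fully used. We call a tree \emph{fractional} if its availability lies strictly between $0$ and $1$. At most $A\le2BK$ vertices lie outside the trees, so our aim is to bring $K$ down to $K_0$.

The quantity $Kt$ plays the role of the degree among the available vertices. Accordingly, define the \emph{capacity} and \emph{load} of an edge $e=uv$ by
\[
c_e=\frac{a_ua_v}{Kt},
\qquad
\xi_e=\frac{w_e}{c_e}.
\]
If $c_e=0$, then $w_e=0$ and we set $\xi_e=0$. Put
\[
f(\xi)=(\xi-1)_+^3,
\qquad
\psi(\ell)=\ell+\eta\,\ell\log\ell,
\qquad
\eta=\frac18\left(\frac td\right)^{7/6}.
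\]
The \emph{potential} of a configuration is
\begin{equation}\label{eq:potential}
\Phi=\sum_u\psi(\ell_u)+\sum_e c_ef(\xi_e)+K^{-7/6}\sum_u a_u\log\frac1{a_u}-BK^{-1/7}.
\end{equation}
The first three terms penalize loops, overloaded edges and fractional trees. The last rewards a small value of $K$. The small term $\eta\,\ell\log\ell$ serves only to keep the loop weights away from zero at a minimum.

The function $f$ is twice continuously differentiable. Write $h(\xi)=\xi f'(\xi)-f(\xi)$, and note that $h\ge0$. For $c>0$ and $\xi=w/c$,
\begin{equation}\label{eq:partials}
\frac{\partial}{\partial w}\bigl(cf(w/c)\bigr)=f'(\xi),
\qquad
\frac{\partial}{\partial c}\bigl(cf(w/c)\bigr)=-h(\xi).
\end{equation}

There is a configuration with $\cT=\varnothing$, $K=d/t$ and $w_e=1/d$ on every edge. All its loads equal $1$, and its loop weights sum to at most $B$ by the assumption on the average degree. It therefore has $\Phi\le B$.

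There are finitely many choices of $\cT$, and for each of them the remaining data range over a compact set. The term $c_ef(\xi_e)$ is nonnegative, is continuous where $c_e>0$, and vanishes where $c_e=0$. The other terms are continuous. Hence $\Phi$ is lower semicontinuous and attains its minimum. Removing a tree of availability $1$ from $\cT$ does not change $\Phi$. Call a configuration \emph{optimal} if it minimizes $\Phi$ and has no such tree.

The first lemma is proved by alternating exchanges.

\begin{lemma}\label{lem:optimal}
Every optimal configuration has the following properties.
\begin{enumerate}
\item[(a)] If $a_u>0$, then $\ell_u>0$.
\item[(b)] Every edge has load at most $2$.
\item[(c)] The fractional trees contain $O(BK^{5/6})$ vertices in total.
\end{enumerate}
\end{lemma}

The second lemma supplies the next tree.

\begin{lemma}\label{lem:copy}
Let $H$ be a nonempty graph with edge weights $w_e\in[0,\rho]$. Suppose that every weighted degree $\nu_u=\sum_v w_{uv}$ lies in $[1/4,1]$, and put $Z=\sum_u\nu_u$. If $T$ is a tree on $t$ vertices and $t\rho\le1/320$, then there is a random copy of $T$ in $H$ that contains each vertex $u$ with probability exactly $t\nu_u/Z$.
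\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ does not contain $F$, and take an optimal configuration. Let $U=\{u:a_u=1\}$ be the set of vertices outside its trees, and let $Y=\{u:0<a_u<1\}$. If $K=K_0$, then
\[
|U|\le R(K_0)<2K_0B=\frac{Ctn}d,
\]
so $\cT$ has more vertices than $F$, which is impossible. Hence $K>K_0$. We will find a configuration of smaller potential.

\emph{A direction of descent.} Regard \eqref{eq:potential} as a function of $K$, the positive availabilities and the positive edge weights, treated as independent variables. All other availabilities and weights stay zero. By Lemma~\ref{lem:optimal}(a), this function is differentiable at our configuration.

Given $W\subseteq U$, put $\nu_u=\sum_{v\in W}w_{uv}$ for $u\in W$ and $\nu_u=0$ otherwise. Then $\nu_u\le1$ and $Z=\sum_u\nu_u\le A$. Let $\omega_e=1$ if both ends of $e$ lie in $W$, and let $\omega_e=0$ otherwise. Consider the direction
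\begin{equation}\label{eq:direction}
\dot a_u=-\nu_u,
\qquad
\dot w_e=-\omega_ew_e,
\qquad
\dot K=-K.
\end{equation}
In this direction every loop weight has derivative zero. For an edge $e=uv$ of positive weight, we have $\dot c_e=\gamma_ec_e$ with $\gamma_e=1-\nu_u-\nu_v$, because the availability is $1$ on $W$. Moreover, $\omega_e+\gamma_e\ge0$: if $\omega_e=0$, then at most one of $\nu_u,\nu_v$ is nonzero. By \eqref{eq:partials}, the derivative of $c_ef(\xi_e)$ is
\[
-\omega_ec_e\xi_ef'(\xi_e)-\gamma_ec_eh(\xi_e)
=-c_e\bigl(\omega_ef(\xi_e)+(\omega_e+\gamma_e)h(\xi_e)\bigr)\le0.
\]
The function $a\log(1/a)$ is at most $1$, vanishes at $0$ and $1$, and has derivative $-1$ at $1$. Using $Z\le2BK$ and Lemma~\ref{lem:optimal}(c), we obtain
\begin{equation}\label{eq:descent}
\dot\Phi\le K^{-7/6}\Bigl(Z+\frac76|Y|\Bigr)-\frac17BK^{-1/7}
=O(BK^{-1/6})-\frac17BK^{-1/7}<0,
\end{equation}
since $K_0$ is large.

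For $W=\varnothing$, the direction \eqref{eq:direction} only decreases $K$. If $A<R(K)$, a small step in this direction gives a configuration, contradicting optimality. Thus $A=R(K)$.

\emph{Choosing $W$.} The weight missing inside $U$ is
\[
\sigma:=\sum_{u\in U}\Bigl(1-\sum_{v\in U}w_{uv}\Bigr)\le\sum_u\ell_u+|Y|,
\]
since an edge of positive weight leaving $U$ must end in $Y$. We have $\ell\log\ell\ge-1$ and $\eta n\le B$, so the bound $\Phi\le B$ gives
\begin{equation}\label{eq:budget}
\sum_u\ell_u+\sum_ec_ef(\xi_e)\le3B.
\end{equation}
In particular, $\sigma=O(BK^{5/6})$.

Starting from $U$, repeatedly delete a vertex whose weighted degree in the remaining set is less than $1/4$. Let $N$ be the set of deleted vertices and $W=U\setminus N$. The edges of $G[U]$ meeting $N$ have total weight at most $|N|/4$. Hence
\[
|N|-\sigma\le\sum_{u\in N}\sum_{v\in U}w_{uv}\le\frac{|N|}2,
\]
and so $|N|\le2\sigma$. Since $|U|\ge A-|Y|$, it follows that
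\begin{equation}\label{eq:speed}
Z\ge|U|-\sigma-\frac{|N|}2\ge R(K)-O(BK^{5/6})>R(K)-\frac17BK^{6/7}=KR'(K),
\end{equation}
again because $K_0$ is large. In particular, $W$ is nonempty.

\emph{Adding one tree.} Some component $T$ of $F$ is not represented in $\cT$. Let $t'\le t$ be its order. For a copy $\tau$ of $T$ in $G[W]$ and a small $s>0$, add $\tau$ to $\cT$ with availability $1-sZ/t'$, multiply the weights inside $W$ by $1-s$, and replace $K$ by $(1-s)K$. The loop weights remain nonnegative by Lemma~\ref{lem:optimal}(a). The total availability becomes $R(K)-sZ$, which is at most $R((1-s)K)$ by \eqref{eq:speed}. We therefore have a configuration for all sufficiently small $s>0$. By optimality, the derivative of $\Phi$ is nonnegative in the direction
\[
\dot a_u=-\frac Z{t'}\,\mathbf 1_{u\in\tau},
\qquad
\dot w_e=-\omega_ew_e,
\qquad
\dot K=-K.
\]

By Lemma~\ref{lem:optimal}(b), all edge weights are at most $\rho=2/(Kt)$, and $t'\rho\le2/K_0\le1/320$. Choose $\tau$ at random by applying Lemma~\ref{lem:copy} to $G[W]$. The expectation of the last direction is then exactly \eqref{eq:direction}. A derivative is linear in the direction, so $\dot\Phi\ge0$ in the direction \eqref{eq:direction}. This contradicts \eqref{eq:descent}.
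\end{proof}

\section{Proof of Lemma~\ref{lem:optimal}}\label{sec:optimal}

Fix an optimal configuration. We may use \eqref{eq:budget}, which was derived from $\Phi\le B$ alone. Set
\[
\lambda=K^{-7/6},
\qquad
\rho=\frac2{Kt}.
\]
Since $1\le K\le d/t$, we have $\eta\le\lambda/8\le1/8$.

\subsection{Loops and loads}

Decreasing a positive edge weight by a small $s>0$ always gives a configuration. It adds $s$ to two loop weights and does not increase the second term of \eqref{eq:potential}. Note that $\psi'\le1+\eta$ on $(0,1]$.

Suppose that $a_u>0$ and $\ell_u=0$. Some edge at $u$ has positive weight, and decreasing it by $s$ changes $\Phi$ by at most
\[
\psi(s)+(1+\eta)s=(2+\eta)s+\eta s\log s.
\]
This is negative for small $s$, a contradiction. This proves (a).

If $\xi_e>2$, then $f'(\xi_e)>3>2(1+\eta)$. By \eqref{eq:partials}, decreasing $w_e$ slightly would again decrease $\Phi$. This proves (b), which we will use in the form
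\begin{equation}\label{eq:spread}
w_{uv}\le\rho\,a_ua_v.
\end{equation}

\subsection{Alternating walks}

From now on we consider only the vertices of positive availability. Give the real functions on these vertices the inner product $\langle x,y\rangle=\sum_u a_ux_uy_u$.

From a vertex $u$, let a walk move to $v$ with probability $w_{uv}/a_u$ and stop with the remaining probability $\ell_u/a_u$. Its transition operator
\[
(Py)_u=\frac1{a_u}\sum_v w_{uv}y_v
\]
is self-adjoint. By \eqref{eq:spread} and $A\le2BK$,
\[
\tr P^2=\sum_{u,v}\frac{w_{uv}^2}{a_ua_v}\le\rho\sum_{u,v}w_{uv}\le\rho A\le\frac{4B}t.
\]
Hence at most $16B/t$ eigenvalues of $P$, counted with multiplicity, have absolute value greater than $1/2$. Call the corresponding eigenvectors \emph{slow}.

Let $m$ be the number of fractional trees. Let $X$ be the space of functions that are constant on each fractional tree and vanish elsewhere, so that $\dim X=m$. Let $X_0\subseteq X$ consist of the functions orthogonal to the constant function and to all slow eigenvectors. The average degree of $G$ is at least $d/2$, so $B/t=n/d\ge1/2$. The codimension $k$ of $X_0$ in $X$ therefore satisfies
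\begin{equation}\label{eq:codim}
k\le\frac{16B}t+1\le\frac{18B}t.
\end{equation}

For $x\in X_0$, define
\[
y=x-Px+P^2x-\cdots.
\]
Since $\|P^jx\|\le2^{-j}\|x\|$, the series converges, and
\begin{equation}\label{eq:y}
y+Py=x,
\qquad
\|y\|\le2\|x\|.
\end{equation}
For real $s$, set
\begin{equation}\label{eq:exchange}
a_u(s)=a_u(1+sx_u),
\qquad
w_{uv}(s)=w_{uv}\bigl(1+s(y_u+y_v)\bigr),
\end{equation}
keeping $\cT$ and $K$ fixed.

This is a superposition of alternating exchanges. Start a walk carrying signed mass $a_ux_u$ at every vertex $u$. Add that mass to the first edge of the walk, subtract it from the second, and continue alternately. The expected signed mass visiting $v$, summed over all starts, is $a_vy_v$. The edge $uv$ therefore receives $w_{uv}y_u$ from steps in one direction and $w_{uv}y_v$ from steps in the other.

By \eqref{eq:y}, the new loop weights are
\[
\ell_u(s)=\ell_u+s\bigl(a_ux_u-(a_u-\ell_u)y_u-a_u(Py)_u\bigr)=\ell_u(1+sy_u).
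\]
Only the fractional trees change their availability, and $A$ is unchanged because $\langle x,1\rangle=0$. Thus \eqref{eq:exchange} is a configuration whenever $|s|$ is sufficiently small. Its potential $\Phi(s)$ is twice continuously differentiable near $0$, so optimality gives $\Phi''(0)\ge0$.

\subsection{The second derivative}

We compute $\Phi''(0)$ term by term. Since $\psi''(\ell)=\eta/\ell$ and $\ell_u\le a_u$, the loops contribute
\[
\eta\sum_u\ell_uy_u^2\le\eta\|y\|^2\le\frac\lambda2\|x\|^2.
\]
The third term of \eqref{eq:potential} contributes $-\lambda\|x\|^2$, and the last term is constant.

Edges of weight zero contribute nothing. For an edge $e=uv$ of positive weight, the function $w_e(s)$ is linear and $c_e(s)=c_e(1+sx_u)(1+sx_v)$. Hence $c_e''(0)=2c_ex_ux_v$ and $\xi_e'(0)=\xi_eg_e(x)$, where
\[
g_e(x)=y_u+y_v-x_u-x_v=-(Py)_u-(Py)_v.
\]
Dropping the index $e$, we get $(cf(\xi))'=w'f'(\xi)-c'h(\xi)$ from \eqref{eq:partials}. Since $h'(\xi)=\xi f''(\xi)$ and $w'-\xi c'=c\xi'$, a second differentiation gives
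\[
(cf(\xi))''=cf''(\xi)(\xi')^2-c''h(\xi).
\]
Define a self-adjoint operator $M$, with nonnegative entries, by
\[
(Mx)_u=\frac1{a_u}\sum_{v:\,w_{uv}>0}c_{uv}h(\xi_{uv})x_v.
\]
Adding the contributions, we find that $\Phi''(0)\ge0$ implies
\begin{equation}\label{eq:second}
\frac\lambda2\|x\|^2\le\sum_ec_e\xi_e^2f''(\xi_e)g_e(x)^2-\langle x,Mx\rangle
\qquad(x\in X_0).
\end{equation}

\subsection{Counting the fractional trees}

Choose an orthonormal basis $x^1,\ldots,x^m$ of $X$ whose first $m-k$ members span $X_0$. We sum \eqref{eq:second} over these members and bound the two terms on the right. Write $z_e=(\xi_e-1)_+$. By (b) and \eqref{eq:budget}, we have $z_e\le1$ and $\sum_ec_ez_e^3\le3B$.

\emph{The first term.} By Cauchy--Schwarz, \eqref{eq:spread} and \eqref{eq:y},
\[
(Py)_u^2\le\|y\|^2\sum_v\frac{w_{uv}^2}{a_u^2a_v}\le\rho\|y\|^2\le4\rho\|x\|^2.
\]
Thus $g_e$ is a linear functional on $X_0$ of norm at most $4\sqrt\rho$, and so $\sum_{j\le m-k}g_e(x^j)^2\le16\rho$. Also, $\xi_e^2f''(\xi_e)\le24z_e$. An edge with $z_e>0$ has $c_e<w_e$, so the capacities of these edges sum to at most $A/2\le BK$. H\"older's inequality gives
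\[
\sum_ec_ez_e\le(BK)^{2/3}(3B)^{1/3}\le2BK^{2/3}.
\]
Consequently,
\begin{equation}\label{eq:first}
\sum_{j\le m-k}\sum_ec_e\xi_e^2f''(\xi_e)g_e(x^j)^2
\le16\rho\cdot48BK^{2/3}=O\Bigl(\frac BtK^{-1/3}\Bigr).
\end{equation}

\emph{The second term.} The sum $\sum_{j\le m}\langle x^j,Mx^j\rangle$ is the same for every orthonormal basis of $X$. Evaluating it on the normalized indicator functions of the fractional trees shows that it is nonnegative. By Cauchy--Schwarz,
\[
-\sum_{j\le m-k}\langle x^j,Mx^j\rangle
\le\sum_{j>m-k}\langle x^j,Mx^j\rangle
\le\Bigl(k\sum_{j>m-k}\|Mx^j\|^2\Bigr)^{1/2}
\le\bigl(k\tr M^2\bigr)^{1/2}.
\]
Since $h(\xi_e)\le6z_e^2$ and $z_e\le1$,
\[
\tr M^2=2\sum_{e=uv}\frac{c_e^2h(\xi_e)^2}{a_ua_v}
\le\frac{72}{Kt}\sum_ec_ez_e^3\le\frac{216B}{Kt}.
\]
Together with \eqref{eq:codim}, this yields
\begin{equation}\label{eq:cross}
-\sum_{j\le m-k}\langle x^j,Mx^j\rangle\le\frac{63B}tK^{-1/2}.
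\end{equation}

From \eqref{eq:second}, \eqref{eq:first} and \eqref{eq:cross}, we conclude that $\lambda(m-k)=O(BK^{-1/3}/t)$. As $\lambda=K^{-7/6}$ and $k\le18B/t$, we get $m=O(BK^{5/6}/t)$. Each fractional tree has at most $t$ vertices. This proves (c) and completes the proof of Lemma~\ref{lem:optimal}.

\section{Proof of Lemma~\ref{lem:copy}}\label{sec:copy}

Number the vertices of $T$ as $1,\ldots,t$ so that each $i\ge2$ has exactly one earlier neighbour. We choose their images $\varphi(1),\ldots,\varphi(t)$ in order, always keeping an embedding and the following two properties.
\begin{enumerate}
\item[(i)] For every $i$ and $v$, we have $\Prob(\varphi(i)=v)=\nu_v/Z$.
\item[(ii)] For every $i\ge2$ and $v$, the probability that $\varphi(i)=v$, given all the earlier images, is at most $8\rho$.
\end{enumerate}
The images are distinct, so summing (i) over $i$ will prove the lemma.

Choose $\varphi(1)$ according to (i). Suppose that the first $i-1$ images have been chosen, and let $j$ be the earlier neighbour of $i$. Fix a vertex $u$ and condition on $\varphi(j)=u$. Write $S=\{\varphi(1),\ldots,\varphi(i-1)\}$ for the random set of visited vertices, and write $\Prob_u,\E_u$ for the conditional probability and expectation. An ordinary random walk would move to a neighbour $v$ of $u$ with probability $p_v=w_{uv}/\nu_u\le4\rho$. We seek a rule that avoids $S$ and agrees with $p$ on average. All sums over $v$ below range over the neighbours of $u$.

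\subsection{Expected visits}

Fix a neighbour $v$ of $u$ and an index $j'<i$ other than $j$. Apply (i) to the earlier of $j,j'$ and (ii) to the later. This gives
\[
\Prob\bigl(\varphi(j)=u,\ \varphi(j')=v\bigr)\le\frac{8\rho}Z.
\]
Summing over $j'$ and dividing by $\Prob(\varphi(j)=u)\ge1/(4Z)$, we obtain the first of the bounds
\begin{equation}\label{eq:visits}
\Prob_u(v\in S)\le32t\rho\le\frac1{10},
\qquad
\sum_{v\in S}p_v\le4t\rho\le\frac1{10}.
\end{equation}
The second holds for every possible $S$, since $|S|\le t$.

\subsection{Correcting one step}

As a first attempt, put
\[
b_S(v)=\frac{p_v\,\mathbf 1_{v\notin S}}{\Prob_u(v\notin S)},
\qquad
\beta(S)=\sum_v b_S(v).
\]
Then $\E_ub_S(v)=p_v$ and $\E_u\beta(S)=1$. The total $\beta(S)$ need not equal $1$, but \eqref{eq:visits} shows that it lies in $[9/10,10/9]$.

We correct the totals by moving weight between two histories through the vertices that neither has visited. Let $S'$ be an independent copy of $S$ under $\Prob_u$. Let $p^{S,S'}$ be the distribution $p$ conditioned to avoid $S\cup S'$. By \eqref{eq:visits}, it is well defined and satisfies $p^{S,S'}_v\le5p_v/4$. Set
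\[
q_S(v)=b_S(v)+\E_{S'}\Bigl[\bigl(\beta(S')-\beta(S)\bigr)p^{S,S'}_v\Bigr].
\]
Both terms vanish when $v\in S$. When $v\notin S$, the first lies between $p_v$ and $10p_v/9$, and the second has absolute value at most
\[
\Bigl(\frac{10}9-\frac9{10}\Bigr)\frac{5p_v}4\le\frac{p_v}3.
\]
Hence $0\le q_S(v)\le2p_v\le8\rho$. Moreover,
\[
\sum_vq_S(v)=\beta(S)+\bigl(1-\beta(S)\bigr)=1.
\]
Finally, the expression in square brackets changes sign when $S$ and $S'$ are interchanged. Its mean is therefore zero, and $\E_uq_S(v)=p_v$.

Choose $\varphi(i)$ from the distribution $q_S$. This extends the embedding and satisfies (ii). Removing the conditioning on $\varphi(j)$ gives
\[
\Prob(\varphi(i)=v)=\sum_u\frac{\nu_u}Z\cdot\frac{w_{uv}}{\nu_u}=\frac{\nu_v}Z,
\]
which is (i). This proves Lemma~\ref{lem:copy}.

\section{The sharp bound for a single tree}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
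Let $C$ be the constant in Theorem~\ref{thm:main}. For every tree $T$ on $t$ vertices with $3\le t\le d$,
\[
\frac t{9d}\le\delta_T(d)\le\frac{Ct}d.
\]
\end{theorem}

The lower bound is a small variation on the construction of Kelmans, Mubayi and Sudakov, arranged to work for every $d$.

\begin{proof}
For the upper bound, assume $d>Ct$ and let $G$ be a $d$-regular graph on $n$ vertices. Apply Theorem~\ref{thm:main} to the disjoint union of $r$ copies of $G$, taking $F$ to consist of $\lfloor(1-Ct/d)rn/t\rfloor$ copies of $T$. The resulting tiling misses at most $Ctrn/d+t$ vertices. In some copy of $G$ it therefore misses at most $Ctn/d+t/r$ vertices. Letting $r\to\infty$ gives $\delta_T(d)\le Ct/d$.

For the lower bound, choose $n\in\{d+1,\ldots,d+2t\}$ with $n\equiv-2\pmod{2t}$. Since $n$ is even, $K_n$ decomposes into perfect matchings, and any $d$ of them form a $d$-regular graph. A $T$-tiling of this graph covers a multiple of $t$ vertices, so it misses at least $t-2$. Hence
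\[
\delta_T(d)\ge\frac{t-2}{d+2t}\ge\frac{t/3}{3d}=\frac t{9d}.\qedhere
\]
\end{proof}

\begin{remark}
Let $0<\varepsilon\le1/10$ and $t\ge3$. Every degree $d\ge Ct/\varepsilon$ guarantees a $T$-tiling that misses at most a proportion $\varepsilon$ of the vertices, whereas $d=\lfloor t/(10\varepsilon)\rfloor$ does not. For $t=2$, Vizing's theorem gives $\delta_T(d)\le1/(d+1)$, and $K_{d+1}$ attains this bound when $d$ is even. The required degree is therefore $\Theta(t/\varepsilon)$ for all $t\ge2$, with constants independent of the tree.
\end{remark}

\section{Concluding remarks}

Our value of $C$ is very large. The example of a clique whose order is $-1$ modulo $t$ suggests what the best bound might be.

\begin{conjecture}\label{conj:exact}
For every tree $T$ on $t$ vertices and every $d\ge t-1$, we have $\delta_T(d)\le(t-1)/(d+1)$.
\end{conjecture}

For paths, this is implied by the conjecture of Magnant and Martin~\cite{MM2009} that the vertices of a $d$-regular graph of order $n$ can be partitioned into at most $n/(d+1)$ paths.

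One can also ask whether Theorem~\ref{thm:main} holds for oriented forests in regular digraphs. Our proof uses the symmetry of the weights when it passes to the set $W$: in an undirected graph, the weighted degrees give a stationary measure on every subgraph. In a digraph, deleting vertices can unbalance the in- and out-degrees, so this step would need a replacement.

\end{document}
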